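\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}[section]
\newcommand{\rk}{\operatorname{rnk}^+}
\newcommand{\rke}{\operatorname{rnk}^+_{\varepsilon}}
\newcommand{\Ex}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\T}{\mathsf T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\CI}{CI}
\DeclareMathOperator{\DTC}{DTC}

\title{The approximate tensor rank of log-linear models}
\author{Claude}
\date{Autonomous unpublished manuscript}

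\begin{document}
\maketitle

\begin{abstract}
Log-linear models and latent class models are the two standard ways to describe a large contingency table with few parameters. We determine how many latent classes are needed to approximate a given log-linear model in Hellinger distance. For every model with bounded degree and bounded coefficients, the logarithm of this number is, up to constants, the $\ell_1$ norm of the soft-thresholded interactions. For every two-way model of bounded width, however dense, it is the value of a minimum trace semidefinite program, up to a factor logarithmic in the number of variables. No decay of correlations is assumed. The same quantities give Wyner's common information up to constant factors. We also determine the exponent of the size of the best collapsed Tucker and sum-product approximations, and show that the Dirichlet process latent class posterior needs exponentially many observations when the truth is as simple as a Markov chain.
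\end{abstract}

\section{Introduction}

A table of $p$ categorical variables has exponentially many cells, so inference requires some form of parsimony. Log-linear models \cite{BFH} obtain it by keeping few interactions. Latent class models \cite{LH,DX} obtain it by mixing few product distributions, which amounts to a low-rank nonnegative factorization of the probability tensor $\pi$. Our aim is to decide, from the coefficients of a log-linear model, how many latent classes it needs.

Johndrow, Bhattacharya and Dunson \cite{JBD} asked whether sparse log-linear models have low-rank expansions, and bounded the exact nonnegative rank from above in terms of the set of nonzero coefficients. Exact mixture representations of whole model families are studied in \cite{Mon,MM}. For inference the exact rank is too severe a measure, because an interaction of size $10^{-9}$ can raise it as much as one of size $1$. What matters is the rank needed to come close to $\pi$. A lower bound on that rank must survive arbitrary changes to $\pi$ on a set of small but constant probability.

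Approximate decompositions have been studied extensively in mean-field theory \cite{EG,Eld,Aus}. These results express a Gibbs measure as a mixture whose components are nearly independent in a weak sense, such as normalized transportation distance. They give sufficient conditions, and do not give closeness in Hellinger distance or total variation. The sampler of \cite{KLR} is accurate in total variation, but its components are high-temperature Ising models. In psychometrics, two-way models are linked to latent trait models through the Dutch identity \cite{Hol} and the Gaussian integral representation \cite{Hub,Mar}. The standard tool for lower bounds is Wyner's common information \cite{Wyn,YT}. It governs the approximate rank of many independent copies of a fixed table, but is known explicitly in few cases.

We give upper and lower bounds that hold for each individual model. For sparse models of any order they match up to constants in the exponent, and for dense two-way models up to a logarithm. In both cases the answer is the value of an explicit convex program in the interaction coefficients. To our knowledge, no such characterization was available even for the Ising model on a lattice. The main new ingredients are a lower bound on the approximate rank in terms of the covariance matrix (Lemma \ref{lem:witness}) and a comparison between covariance and interaction matrices (Lemma \ref{lem:compare}).

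Section 2 fixes notation. Section 3 states the two main theorems and gives examples. Section 4 treats common information and more flexible factorizations. Section 5 draws a consequence for Bayesian estimation, and Section 6 describes what remains open. The proofs are in the Appendix.

\section{Notation and background}

\subsection{Log-linear models}

Let $V=\{1,\dots,p\}$, and let $y_j$ take values in $\cI_j=\{1,\dots,d_j\}$, where $2\le d_j\le d$. For $E\subset V$ write $y_E=(y_j)_{j\in E}$ and $\cI_E=\prod_{j\in E}\cI_j$, and write $y_{-j}$ for $y_{V\setminus\{j\}}$. A log-linear model is
\[
\log\pi(y)=\sum_{E\subset V}\theta_E(y_E).
\]
We use the corner parameterization, in which $\theta_E(y_E)=0$ if $y_j=1$ for some $j\in E$. The model need not be hierarchical in any sense. Put
\[
a_E=\max_{y_E}|\theta_E(y_E)|,\qquad \cE=\{E:|E|\ge2,\ a_E>0\}.
\]
The interaction graph $G$ joins two variables if some $E\in\cE$ contains both.

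\begin{definition}
The model has \emph{width} at most $b$ if $\sum_{E\ni j}a_E\le b$ for every $j$, main effects included. Its \emph{degree} is the maximum degree of $G$. It is a \emph{two-way} model if $|E|=2$ for all $E\in\cE$.
\end{definition}

The width may be any constant, so critical and low-temperature Ising and Potts models are included.

Let $X_j\in\{0,1\}^{d_j-1}$ be the vector of indicators of the levels $2,\dots,d_j$ of $y_j$, and let $X=(X_1,\dots,X_p)$. Vectors and matrices are divided into blocks accordingly. We write $A^\circ$ for the matrix $A$ with its diagonal blocks set to zero. In a two-way model, $\pi$ is proportional to a product law times $\exp(X^\T\Theta X/2)$. Here $\Theta=\Theta^\circ$ is symmetric and its block $\Theta_{jk}$ lists the coefficients $\theta_{\{j,k\}}$. We write $|v|$ for the Euclidean norm, and $\|A\|$, $\|A\|_F$, $\|A\|_1$ for the operator, Frobenius and entrywise $\ell_1$ norms.

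\subsection{Tensor factorization models}

The nonnegative PARAFAC rank $\rk(\psi)$ of a law $\psi$ on $\cI_V$ is the least $N$ such that
\[
\psi=\sum_{h=1}^N\nu_h\,q_h,
\]
with $\nu$ a probability vector and each $q_h$ a product law. Thus $N$ is the number of latent classes. The affinity and the Hellinger distance are
\[
\rho(\pi,\psi)=\sum_y\sqrt{\pi(y)\psi(y)},\qquad d_H(\pi,\psi)=|\sqrt\pi-\sqrt\psi|=\sqrt{2-2\rho(\pi,\psi)}.
\]
The total variation distance lies between $1-\rho$ and $d_H$.

\begin{definition}
For $0<\eps\le1$, the \emph{approximate rank} of $\pi$ is
\[
\rke(\pi)=\min\{\rk(\psi):d_H(\pi,\psi)\le\eps\}.
\]
\end{definition}

Throughout, $c$ and $C$ are positive constants that may change from line to line. They depend only on $d$, $b$ and, where one is assumed, the degree bound $\Delta$. In particular they do not depend on $p$, $\eps$ or the model.

\section{Main results: Approximate rank of log-linear models}

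\subsection{Sparse models of any order}

For $t\ge0$ define
\begin{equation}\label{eq:K}
K(t)=\min\Big\{\sum_{E\in\cE}u_E:\ 0\le u_E\le a_E,\ \sum_{E\in\cE}(a_E-u_E)^2\le t^2\Big\}.
\end{equation}
This is the $\ell_1$ norm of the interactions after discarding a part of $\ell_2$ norm at most $t$. The minimum is attained by soft thresholding, $u_E=(a_E-\lambda)_+$.

\begin{theorem}\label{thm:sparse}
Let $\pi$ be a log-linear model of width at most $b$ and degree at most $\Delta$. For every $0<\eps\le1$,
\begin{equation}\label{eq:sparse}
c\,K(C\eps)-C\log\frac2\eps\ \le\ \log\rke(\pi)\ \le\ C\,K(c\eps)+C\log\frac2\eps .
\end{equation}
Moreover, for every $t>0$ and every law $\psi$,
\begin{equation}\label{eq:strong}
\rho(\pi,\psi)^2\le \frac Ct+C\,\rk(\psi)\,e^{-cK(t)}.
\end{equation}
\end{theorem}

By \eqref{eq:sparse}, a sequence of such models has approximate rank polynomial in $p$ at every fixed accuracy if and only if $K(t)=O(\log p)$ for every fixed $t>0$. Inequality \eqref{eq:strong} shows that with too few classes the approximation is nearly singular to $\pi$.

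Suppose, for instance, that there are $s$ nonzero interactions, each of size at least a constant $a>0$. Then $K(t)\ge as-t\sqrt s$, so $\log\rke(\pi)$ is of order $s$ for fixed $\eps$ and large $s$. Among models of bounded degree, no arrangement of the interactions and no choice of their signs gives polynomial rank unless $s=O(\log p)$. Weak interactions are also costly, as the next example shows.

\begin{example}\label{ex:chain}
Take a binary Markov chain with bounded main effects and $\theta_{\{j,j+1\}}(2,2)=\alpha\in(0,1]$. Then $K(t)=((p-1)\alpha-t\sqrt{p-1})_+$. Fix $\eps$ and let $p$ be large. If $\alpha\le c\eps/\sqrt p$, one class suffices, by \eqref{eq:resid} below. If $\alpha\ge C\eps/\sqrt p$, then $\log\rke(\pi)$ is of order $\alpha p$. Hence the rank passes from $1$ to $\exp(c\eps\sqrt p)$ as $\alpha$ changes by a constant factor. The bounds of \cite{JBD} are the same for all $\alpha>0$.
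\end{example}

\subsection{Two-way models of any degree}

When the degree is unbounded, the signs of the interactions matter and \eqref{eq:K} is no longer the right quantity. For a symmetric matrix $A$ define
\begin{equation}\label{eq:tau}
\tau_A(t)=\min\{\tr M:\ M\succeq0,\ \|(M-A)^\circ\|_F\le t\}.
\end{equation}
For binary variables and $t=0$, this is the semidefinite program of minimum trace factor analysis \cite{DRS}. We apply it to the interaction matrix.

\begin{theorem}\label{thm:twoway}
Let $\pi$ be a two-way model of width at most $b$. For every $0<\eps\le1$,
\begin{equation}\label{eq:twoway}
c\,\tau_\Theta(C\eps)-C\log\frac2\eps\ \le\ \log\rke(\pi)\ \le\ C\,\tau_\Theta(c\eps)\log(2p)+C\log\frac2\eps ,
\end{equation}
and \eqref{eq:strong} holds with $\tau_\Theta$ in place of $K$. If $\sum_{k\ne j}a_{\{j,k\}}\le1/(100d)$ for all $j$, the factor $\log(2p)$ may be omitted.
\end{theorem}

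Up to the logarithm, a two-way model therefore has a small latent class approximation for only one reason: off the diagonal, $\Theta$ is close to a positive semidefinite matrix of small trace.

\begin{remark}
The upper bound in \eqref{eq:twoway} does not use the width. The proof gives
\begin{equation}\label{eq:explicit}
\rke(\pi)\le14\,\eps^{-2}(4p+4)^{8\tau_\Theta(\eps/10)}
\end{equation}
for every two-way model. If the width condition fails only on a set $J$ of hub variables, then conditioning on $y_J$ (Lemma \ref{lem:local}) gives \eqref{eq:twoway} with $\Theta$ restricted to $V\setminus J$ and with $|J|\log d$ added to the upper bound.
\end{remark}

\begin{example}
Let the variables be binary, with a common bounded main effect and $\Theta_{jk}=\beta/p$ for all $j\ne k$. If $\beta>0$, then $M=(\beta/p)\mathbf1\mathbf1^\T$ gives $\tau_\Theta(0)\le\beta$, and the approximate rank is polynomial in $p$. If $\beta<0$, the inequality $\mathbf1^\T M\mathbf1\ge0$ gives $\tau_\Theta(t)\ge|\beta|(p-1)-pt$. The approximate rank is then exponential in $p$ for small fixed $\eps$. The two models have the same support and satisfy the usual mean-field conditions. Both have ordinary tensor rank at most $p+1$, because they are functions of $\sum_jX_j$.

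This example also shows that the logarithm in \eqref{eq:twoway} cannot be dropped in general. The value $\beta=4$, with main effect $-2+2/p$, gives the critical Curie--Weiss model, in which $p^{-3/4}\sum_j(X_j-1/2)$ has a continuous limit law \cite{EN}. Under a product law this statistic has variance tending to zero. So $\rke(\pi)\to\infty$, although $\tau_\Theta(0)\le4$.
\end{example}

The lower bounds rest on a dichotomy for the classes of a mixture. Suppose first that the dependence in $\pi$ is weak. A class whose mean is far from that of $\pi$ covers an exponentially small part of $\pi$. If instead the mean differs by a short vector $u$, then the off-diagonal second moments of the class about the mean of $\pi$ form the matrix $(uu^\T)^\circ$. A single quadratic statistic, dual to \eqref{eq:tau}, distinguishes all such classes from $\pi$ at once. Strong dependence is removed beforehand by conditioning on partial or noisy observations, which cannot increase the rank. Conditioning into a weakly dependent regime has been used for estimation in \cite{DDDK} and for sampling in \cite{CFYZ}. The upper bounds combine classical auxiliary variables \cite{ES,Hub} with Wyner's random choice of classes \cite{Wyn}.

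\section{Additional rank results}

\subsection{Common information}

Write $H$ for entropy and $I$ for mutual information. The common information $\CI(\pi)$ is the infimum of $I(y;W)$ over all latent variables $W$ given which $y_1,\dots,y_p$ are independent. It is at least the dual total correlation $\DTC(\pi)=H(y)-\sum_jH(y_j\mid y_{-j})$. Austin \cite{Aus} showed that a small $\DTC$ yields a low-information mixture of laws that are near products in transportation distance. The next result gives the cost of exact products, with no logarithmic loss. For Gaussian vectors, links between common information and factor analysis are studied in \cite{HWM}.

\begin{theorem}\label{thm:CI}
Under the conditions of Theorem \ref{thm:sparse},
\[
c\sum_{E\in\cE}a_E\le\CI(\pi)\le C\sum_{E\in\cE}a_E .
\]
Under the conditions of Theorem \ref{thm:twoway},
\[
\max\{\DTC(\pi),\,c\,\tau_\Theta(0)\}\le\CI(\pi)\le\DTC(\pi)+\tfrac12\tau_\Theta(0).
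\]
\end{theorem}

For one symmetric pair of bits, the linear dependence on a weak interaction is visible in Wyner's formula \cite{Wyn}. Entropy differences do not detect it. For $p/2$ independent pairs with a small interaction $\alpha>0$, the $\DTC$ is of order $p\alpha^2$, while $\CI$ is of order $p\alpha$.

\subsection{Collapsed Tucker models and sum-product networks}

The collapsed Tucker model of \cite{JBD} divides the variables into $k$ groups. Each group has a latent index with $m$ values, the variables are independent given the indices, and each depends only on the index of its group. The law of the indices is the core tensor. Such a model is a mixture of $m^k$ products. So an unrestricted core, including an ordinary Tucker core, needs at least $\rke(\pi)$ entries to reach accuracy $\eps$. For computation, \cite{JBD} restricts the core to have nonnegative PARAFAC rank at most $r$. The size of this restricted model is governed by the \emph{integrity} \cite{BES} of the graph,
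\[
\iota(G)=\min_{S\subsetneq V}\big\{|S|+\text{the number of vertices in the largest component of }G-S\big\}.
\]

A more general format is the \emph{sum-product network}. This is a directed acyclic graph whose leaves are laws of single variables. Each other node is either a mixture of laws on one set of variables, or a product of two laws on disjoint sets. Nonnegative tensor trains and latent tree models are special cases. The junction tree construction represents $\pi$ by a network with $p^{O(1)}d^{\omega(G)+1}$ nodes, where $\omega(G)$ is the treewidth.

\begin{theorem}\label{thm:formats}
Assume the conditions of Theorem \ref{thm:sparse}, and that $a_E\ge a>0$ for all $E\in\cE$. Let the constants depend also on $a$.
\begin{enumerate}
\item[(a)] For any grouping, every collapsed Tucker model $\psi$ with parameters $r,m$ satisfies $\rho(\pi,\psi)^2\le C\,rm\,e^{-c\iota(G)}$. There is an exact representation of $\pi$ with $rm\le d^{\iota(G)}$.
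\item[(b)] Every sum-product network $\psi$ with $N$ nodes satisfies $\rho(\pi,\psi)^2\le CNe^{-c\omega(G)}$.
\end{enumerate}
\end{theorem}

A chain has integrity of order $\sqrt p$, so collapsing reduces the exponent from $p$ to $\sqrt p$. No connected graph of bounded degree does better, since deleting $S$ leaves at most $\Delta|S|+1$ components. On an expander the treewidth is of order $p$, and all these formats need size $e^{cp}$. An exact Boolean analogue of (b) appears in \cite{ACMS}.

\section{Estimation in latent class models}

Dunson and Xing \cite{DX} model the table as $\psi=\int q\,dP(q)$, with a Dirichlet process prior on the distribution $P$ of the product law $q$. The number of classes is unlimited, but $n$ observations can occupy only $n$ of them.

\begin{corollary}
Let $\pi$ be as in Theorem \ref{thm:sparse}. For any base measure, any concentration parameter $\alpha_0$, any data set of size $n$ and any $t>0$,
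\[
\Ex\big[\rho(\pi,\psi)^2\mid\mathrm{data}\big]\le\frac Ct+Cne^{-cK(t)}+\frac{2\alpha_0}{\alpha_0+n}.
\]
The same holds with $\tau_\Theta$ in place of $K$ for $\pi$ as in Theorem \ref{thm:twoway}.
\end{corollary}

\begin{proof}
Condition also on the $n$ latent product laws. By conjugacy $\psi=(1-B)\psi_1+B\psi_2$, where $\rk(\psi_1)\le n$ and $B\sim\mathrm{Beta}(\alpha_0,n)$. Hence $\rho(\pi,\psi)\le\rho(\pi,\psi_1)+\sqrt B$. Apply \eqref{eq:strong}.
\end{proof}

Consider Example \ref{ex:chain} with $\alpha\sqrt p\to\infty$, fix $\alpha_0$, and take $t=\alpha\sqrt p/2$. If $n\to\infty$ with $n\le e^{c\alpha p}$, the total variation distance from a posterior draw to the truth tends to one in probability. The truth has only $O(p)$ parameters.

\section{Conclusion}

The number of latent classes needed by a sparse log-linear model is determined by the total size of its interactions. For a dense two-way model it is determined by how cheaply the interaction matrix can be completed to a positive semidefinite one. We have not tried to optimize the constants, which grow quickly with $b$ and $\Delta$. Our results do not cover models that have both unbounded degree and higher-order interactions. In such models the effective two-way interactions can depend on the main effects, so we do not expect a formula in the interactions alone.

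\appendix
\section{Proofs and auxiliary results}

\subsection{Auxiliary results for the lower bounds}

\begin{lemma}\label{lem:local}
Let $\pi$ be a positive law and $\psi$ any law. Given $y$, draw finitely valued variables $z_j$ independently, with the law of $z_j$ depending only on $y_j$.
\begin{enumerate}
\item[(a)] Passing from the laws of $y$ to those of $z$, or merging several variables into one, does not increase $\rk(\psi)$ or $\CI(\pi)$, and does not decrease $\rho(\pi,\psi)$.
\item[(b)] Conditioning on a value of $z$ does not increase $\rk(\psi)$. For some value it does not decrease $\rho(\pi,\psi)$, and for some value it does not increase $\CI(\pi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
All three operations take product laws to product laws. This gives the claims about rank, and the rest of (a) is data processing. For (b), note that
\[
\rho(\pi,\psi)=\sum_z\sqrt{\pi(z)\psi(z)}\,\rho\big(\pi(\cdot\mid z),\psi(\cdot\mid z)\big),\qquad \sum_z\sqrt{\pi(z)\psi(z)}\le1 .
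\]
If $W$ makes the $y_j$ independent, then $I(y;W)=I(z;W)+I(y;W\mid z)\ge\min_z\CI(\pi(\cdot\mid z))$.
\end{proof}

For a positive law $\mu$, let $c_{jk}$ be the largest total variation distance between the conditional laws of $y_j$ given two values of $y_{-j}$ that differ only at $k$. Call $\mu$ \emph{weakly dependent} if all row and column sums of $(c_{jk})$ are at most $1/2$. Write $\bar x$ and $\Sigma$ for the mean and covariance of $X$, and let $y^{(j)}$ be $y$ with $y_j$ resampled from its conditional law. Weakly dependent laws satisfy
\begin{align}
\Var f&\le\sum_j\Ex\big(f(y)-f(y^{(j)})\big)^2&&\text{for all functions }f,\label{eq:P}\\
\Ex\exp\ip{v}{X-\bar x}&\le\exp(\kappa|v|^2)&&\text{for all vectors }v,\label{eq:G}
\end{align}
where $\kappa\ge1$ is an absolute constant. The first is \cite[Theorem 2.1]{Wu}. The second is the Gaussian concentration bound of \cite{Kul} in moment generating function form, applied to $\ip vX$, whose squared coordinate oscillations sum to at most $2|v|^2$. Both also hold for all product laws, by the Efron--Stein and Hoeffding inequalities. Applying \eqref{eq:P} to linear functions gives $\Sigma\preceq2I$.

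\begin{lemma}\label{lem:witness}
Let $\mu$ be weakly dependent and let $\rk(\psi)\le N$. With absolute constants:
\begin{enumerate}
\item[(a)] $\rho(\mu,\psi)^2\le C/t+CNe^{-c\tau_\Sigma(t)}$ for all $t>0$;
\item[(b)] if $d_H(\mu,\psi)\le\eps\le1$, then $\tau_\Sigma(C\eps)\le C\log(2N/\eps)$;
\item[(c)] $\tau_\Sigma(0)\le C\CI(\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first construct the tests used in (a) and (b). Suppose $\tau_\Sigma(t)>L>0$. The compact convex set $\{M^\circ:M\succeq0,\ \tr M\le L\}$ is then at Frobenius distance more than $t$ from $\Sigma^\circ$. By separation there is a symmetric $A=A^\circ$ with $\|A\|_F=1$ and
\begin{equation}\label{eq:sep}
u^\T Au\le\ip A\Sigma-t\qquad\text{whenever }|u|^2\le L .
\end{equation}
Define
\[
T=(X-\bar x)^\T A(X-\bar x)-\ip A\Sigma,\qquad S=|A(X-\bar x)| .
\]
Because $A=A^\circ$, changing $y_j$ changes $T$ by at most $2\sqrt2\,|(A(X-\bar x))_j|$. So \eqref{eq:P} gives $\Var T\le8\,\Ex S^2$ under $\mu$ and under every product law. In particular,
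\[
\Ex_\mu S^2=\tr(A\Sigma A)\le2,\qquad\Ex_\mu T=0,\qquad\Ex_\mu T^2\le16 .
\]
Write $\psi=\sum_h\nu_hq_h$. Let $q_h$ have mean $\bar x+u_h$, and put $\alpha_h=|Au_h|$. Since $\Ex_{q_h}|A(X-\bar x-u_h)|^2\le2$,
\begin{equation}\label{eq:class}
\Ex_{q_h}(S-\alpha_h)^2\le2,\qquad\Var_{q_h}T\le8\alpha_h^2+16 .
\end{equation}
Call $h$ \emph{near} if $|u_h|^2\le L$, and \emph{far} otherwise. For near $h$, independence and \eqref{eq:sep} give
\begin{equation}\label{eq:near}
\Ex_{q_h}T=u_h^\T Au_h-\ip A\Sigma\le-t .
\end{equation}
Let $B$ be the union over far $h$ of the events $\{\ip{u_h}{X-\bar x}\ge|u_h|^2/2\}$, and put $\gamma=e^{-L/(16\kappa)}$. By \eqref{eq:G},
\begin{equation}\label{eq:far}
\mu(B)\le N\gamma,\qquad q_h(B^c)\le\gamma\quad\text{for far }h .
\end{equation}

(a) We may assume $t\ge1$ and $\tau_\Sigma(t)>0$. Let $F=\{T>-t/2,\ S\le\sqrt t\}\setminus B$. Chebyshev's inequality gives $\mu(F^c)\le C/t+N\gamma$. For far $h$ we have $q_h(F)\le\gamma$. For near $h$ we have $q_h(F)\le C/t$: use the first bound in \eqref{eq:class} if $\alpha_h\ge2\sqrt t$, and the second bound with \eqref{eq:near} otherwise. By Cauchy--Schwarz,
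\[
\rho(\mu,\psi)\le\sqrt{\mu(F^c)}+\sqrt{\psi(F)} .
\]
Square this and let $L$ increase to $\tau_\Sigma(t)$.

(b) If $\eps>1/220$, use $\rho\ge1/2$ and apply (a) with $t$ a large constant. Otherwise take $t=220\eps\le1$ and $L=16\kappa\log(2N/\eps^2)$, so that $N\gamma=\eps^2/2$. We suppose that $\tau_\Sigma(t)>L$ and derive a contradiction.

Let $\|g\|_\mu$ denote the $L^2(\mu)$ norm. If $|g|\le1/\eps$, then $|\sqrt\mu-\sqrt\psi|\le\eps$ implies
\begin{equation}\label{eq:transfer}
\|g\|_\psi\le\|g\|_\mu+1,\qquad|\Ex_\psi g-\Ex_\mu g|\le\eps(\|g\|_\mu+\|g\|_\psi).
\end{equation}
The choice $g=\mathbf1_B/\eps$ gives $\psi(B)\le4\eps^2$. By \eqref{eq:far}, the far classes have total weight at most $8\eps^2$. The choice $g=\min(S,1/\eps)$, together with \eqref{eq:class}, gives
\begin{equation}\label{eq:alpha}
\sum_h\nu_h\min(\alpha_h,1/\eps)^2\le(2\sqrt2+1)^2\le16 .
\end{equation}
Call $h$ \emph{good} if it is near and $\alpha_h\le1/\eps$. The other classes have total weight at most $24\eps^2$.

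Let $\phi$ be truncation to $[-1/\eps,1/\eps]$. It is nondecreasing and satisfies $|\phi(x)-x|\le\eps x^2$. Thus $\Ex_\mu\phi(T)\ge-16\eps$, and \eqref{eq:transfer} gives $\Ex_\psi\phi(T)\ge-25\eps$. For good $h$, by \eqref{eq:class} and \eqref{eq:near},
\[
\Ex_{q_h}\phi(T)\le\Ex_{q_h}\phi(T-\Ex_{q_h}T-t)\le-t+\eps(8\alpha_h^2+17).
\]
For any other $h$ we have $\Ex_{q_h}\phi(T)\le1/\eps\le-t+2/\eps$. Averaging and using \eqref{eq:alpha} gives $\Ex_\psi\phi(T)\le-t+145\eps+48\eps$. Hence $t\le218\eps$, a contradiction.

(c) Let $W$ make the variables independent, with conditional law $q_W$ of mean $\bar x+u_W$. Then $M=\Ex u_Wu_W^\T$ satisfies $M^\circ=\Sigma^\circ$. The variational formula for relative entropy and \eqref{eq:G} give $|u_W|^2\le4\kappa\,\mathrm{KL}(q_W\|\mu)$. Therefore $\tr M\le4\kappa I(y;W)$.
\end{proof}

The next lemma passes from covariances to interactions. A first-order expansion with a small error norm is not enough, because $\tau$ treats positive and negative semidefinite errors very differently. The proof uses an exact identity that keeps track of the signs.

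\begin{lemma}\label{lem:compare}
If $\mu$ is a weakly dependent two-way model of width at most $b$, then $\tau_\Theta(Ct)\le C\tau_\Sigma(t)$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Write $a_{jk}=a_{\{j,k\}}$, with $a_{jj}=0$. The matrix $(a_{jk})$ has operator norm at most $b$. Put $s_j^2=\sum_ka_{jk}^2$ and $s^2=\sum_js_j^2$, so that $s\le\|\Theta\|_F\le ds$.

\emph{Step 1: residuals.} Let $f=\Theta X$, with mean $\bar f$. Its block $f_j$ does not depend on $y_j$. Let $F_j$ be the gradient of $v\mapsto\log(1+\sum_{i\ge2}\exp(\theta_{\{j\}}(i)+v_i))$. Then
\[
m_j:=\Ex[X_j\mid y_{-j}]=F_j(f_j),\qquad J_j:=\Cov(X_j\mid y_{-j})=F_j'(f_j).
\]
All values of $f_j$ lie in the cube $\|v\|_\infty\le b$. There $cI\preceq F_j'\preceq I$, and $F_j'$ is $C$-Lipschitz. Let $D$ be block diagonal with blocks $D_j=\Ex J_j$. Since $\Sigma\preceq2I$, we have $\Ex|f_j-\bar f_j|^2\le Cs_j^2$, and hence
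\begin{equation}\label{eq:fluct}
\Ex\|J_j-D_j\|_F^2\le Cs_j^2,\qquad\tr\Cov(m_j)\le Cs_j^2 .
\end{equation}
The residual $r=X-m$ satisfies $\Ex[r_j\mid y_{-j}]=0$. It follows that $\Cov(r,X)=D$, and that $\Gamma=\Cov(r)$ has diagonal blocks $D_j$. For $j\ne k$, put $f_k^0=f_k-\Theta_{kj}X_j$, which does not depend on $y_j$. Taylor's formula gives $m_k=F_k(f_k^0)+F_k'(f_k^0)\Theta_{kj}X_j+O(a_{jk}^2)$. Therefore
\[
\Gamma_{jk}=-\Ex r_jm_k^\T=-\Ex J_j\Theta_{jk}J_k+O(a_{jk}^2)=-D_j\Theta_{jk}D_k+O(a_{jk}^2+a_{jk}s_js_k),
\]
where the last step uses \eqref{eq:fluct}. In particular $\Gamma_{jk}=O(a_{jk})$, and
\begin{equation}\label{eq:Gamma}
\|\Gamma\|\le C,\qquad\|\Gamma^\circ+D\Theta D\|_1\le Cs^2 .
\end{equation}

\emph{Step 2: a bound on $s$.} For any $v$,
\[
c|v|^2\le v^\T Dv=\Cov(\ip vr,\ip vX)\le C|v|\,(v^\T\Sigma v)^{1/2},
\]
so $\Sigma\succeq cI$. Consequently
\[
\ip\Theta\Sigma=\sum_j\Ex\ip{F_j(f_j)-F_j(\bar f_j)}{f_j-\bar f_j}\ge c\tr(\Theta\Sigma\Theta)\ge cs^2 .
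\]
Let $M$ attain $L=\tau_\Sigma(t)$, and put $R=(\Sigma-M)^\circ$. Then $cs^2\le\ip\Theta M+\ip\Theta R\le CL+Cts$. So either $\|\Theta\|_F\le Ct$, in which case $\tau_\Theta(Ct)=0$, or $s^2\le CL$. Assume the latter from now on.

\emph{Step 3: an identity.} Put $P=I-D\Theta$ and $e=PX-r=m-Df$. Since $\Cov(r,X)=D$,
\[
\Cov(e)=P\Sigma P^\T-PD-DP^\T+\Gamma .
\]
Substituting $PDP^\T=PD+DP^\T-D+D\Theta D\Theta D$ gives
\begin{equation}\label{eq:identity}
-\Gamma^\circ=P(\Sigma-D)P^\T+D\Theta D\Theta D-\Cov(e).
\end{equation}
Here $\Sigma-D=M+R+B$, where $B$ is block diagonal with blocks $\Cov(m_j)-M_{jj}$. By \eqref{eq:fluct}, $\|B\|_1\le CL$.

For the last term of \eqref{eq:identity}, let $\delta_k=e(y)-e(y^{(k)})$ and $\Omega=\sum_k\Ex\delta_k\delta_k^\T$. Applying \eqref{eq:P} to $\ip ve$ shows that $\Cov(e)\preceq\Omega$. The $j$th block of $\delta_k$ is
\[
(J_j-D_j)\big(f_j(y)-f_j(y^{(k)})\big)+O(a_{jk}^2).
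\]
Its $L^2$ norm is at most $Ca_{jk}s_j$, by \eqref{eq:fluct} and $a_{jk}\le s_j$. Minkowski's inequality now gives
\[
\|\Omega\|_1\le\sum_k\Ex\|\delta_k\|_1^2\le C\sum_k\Big(\sum_ja_{jk}s_j\Big)^2\le Cs^2\le CL .
\]

\emph{Step 4: conclusion.} By \eqref{eq:identity}, $D\Theta D=A_1+A_2+A_3$, where
\begin{align*}
A_1&=PMP^\T+D\Theta D\Theta D+(\Omega-\Cov(e)),\\
A_2&=PBP^\T-\Omega+(\Gamma^\circ+D\Theta D),\\
A_3&=PRP^\T .
\end{align*}
The absolute row and column sums of $P$ are bounded. Hence $A_1\succeq0$, $\tr A_1\le CL$, $\|A_2\|_1\le CL$ and $\|A_3\|_F\le Ct$. These properties persist when each matrix is multiplied on both sides by $D^{-1}$. A symmetric matrix becomes positive semidefinite when its absolute row sums are added to its diagonal. Do this to $D^{-1}A_2D^{-1}$, and add $D^{-1}A_1D^{-1}$. The result has trace at most $CL$ and is feasible for $\tau_\Theta(Ct)$.
\end{proof}

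\subsection{Auxiliary results for the upper bounds}

The first lemma is a version of Wyner's sampling argument \cite{Wyn}.

\begin{lemma}\label{lem:sample}
Let $y\sim\pi$, and let $W$ have conditional density $\ell(w\mid y)$ and marginal density $\ell(w)$. Suppose that every $\pi(\cdot\mid w)$ is within Hellinger distance $\eps/2$ of a product law. Then $\rke(\pi)\le5Z/\eps^2$, where
\[
Z=\Ex\frac{\ell(W\mid y)}{\ell(W)}\le\int\max_y\ell(w\mid y)\,dw .
\]
\end{lemma}

\begin{proof}
Let $\hat\pi$ be the average of $\pi(\cdot\mid W_h)$ over $N$ independent copies of $W$. Then
\[
\Ex\,d_H(\hat\pi,\pi)^2\le\sum_y\frac{\Var\hat\pi(y)}{\pi(y)}\le\frac1N\sum_y\frac{\Ex\,\pi(y\mid W)^2}{\pi(y)}=\frac ZN .
\]
Take $N=\lceil4Z/\eps^2\rceil$, noting that $Z\ge1$, and fix a realization with $d_H(\hat\pi,\pi)\le\eps/2$. Replacing each component by its product approximation costs at most $\eps/2$, because $d_H^2$ is jointly convex.
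\end{proof}

The second lemma centres a law at a solution of the mean-field equations. For a function $\Phi$ and a product law $q$, let $\Phi_j^q(y_j)$ be the average of $\Phi$ over $y_{-j}\sim q$. Put
\[
\tilde\Phi=\Phi-\Ex_q\Phi-\sum_j(\Phi_j^q-\Ex_q\Phi).
\]

\begin{lemma}\label{lem:mf}
Let $\mu\propto q^0e^\Phi$, where $q^0$ is a product law, possibly with zeros. There is a product law $q$ such that $\mu\le qe^{\tilde\Phi}$ and $d_H(\mu,q)^2\le\log\Ex_qe^{\tilde\Phi}$.
\end{lemma}

\begin{proof}
Brouwer's theorem gives a $q$ with $q_j\propto q_j^0\exp(\Phi_j^q)$ for all $j$. Then $\mu=qe^{\tilde\Phi}/\zeta$, where $\zeta=\Ex_qe^{\tilde\Phi}$. As $\Ex_q\tilde\Phi=0$, Jensen's inequality gives $\zeta\ge1$ and $\rho(\mu,q)=\zeta^{-1/2}\Ex_qe^{\tilde\Phi/2}\ge\zeta^{-1/2}$. Finally $d_H^2\le-2\log\rho$.
\end{proof}

The third is a block form of the Hanson--Wright inequality, proved as in \cite{RV}.

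\begin{lemma}\label{lem:HW}
Let $q$ be a product law and $\xi=X-\Ex_qX$. If $0\preceq B\preceq I/4$, then $\Ex_q\exp(\xi^\T B\xi)\le\exp(2\tr B)$. If $A=A^\circ$ and $\|A\|\le1/6$, then $\Ex_q\exp(\xi^\T A\xi)\le\exp(16\|A\|_F^2)$.
\end{lemma}

\begin{proof}
Hoeffding's lemma gives $\Ex e^{\ip v\xi}\le e^{|v|^2/2}$. With $g$ standard Gaussian,
\[
\Ex e^{\xi^\T B\xi}=\Ex e^{\sqrt2\ip{B^{1/2}g}{\xi}}\le\Ex e^{g^\T Bg}=\det(I-2B)^{-1/2}\le e^{2\tr B}.
\]
Next, $\xi^\T A\xi$ is the average of $4\xi_S^\T A_{S,S^c}\xi_{S^c}$ over all $S\subset V$. Apply Jensen's inequality to this average and integrate over $\xi_S$. Then use the first bound with $B=8A_{S,S^c}^\T A_{S,S^c}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sparse}}

Each $E\in\cE$ has at most $\Delta+1$ elements, and each variable lies in at most $2^\Delta$ such sets.

\emph{Upper bound.} Let $(u_E)$ attain $K(t)$, and put $\vartheta_E=(u_E/a_E)\theta_E$. Given $y$, draw independent variables $W_E$ as follows. With probability $\exp(-u_E-\vartheta_E(y_E))$, let $W_E$ be a blank symbol. Otherwise let $W_E=y_E$. This is a variant of the Edwards--Sokal coupling \cite{ES}. Each nonblank value has conditional probability at most $2u_E$, so in Lemma \ref{lem:sample}
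\[
Z\le\prod_{E\in\cE}(1+2d^{\Delta+1}u_E)\le e^{CK(t)} .
\]
A blank $W_E$ cancels $\vartheta_E$ from the posterior. A nonblank one fixes $y_E$, and so makes $\vartheta_E$ constant. Hence $\pi(\cdot\mid w)\propto q^0e^\Phi$, with $q^0$ a product law and $\Phi=\sum_{E\in\cE}(\theta_E-\vartheta_E)$. Changing $y_j$ changes $\tilde\Phi$ by at most $4\sum_{E\ni j}(a_E-u_E)$, and the squares of these numbers sum to at most $Ct^2$. Lemma \ref{lem:mf} and the bounded differences inequality give a product law $q$ with
\begin{equation}\label{eq:resid}
d_H(\pi(\cdot\mid w),q)^2\le Ct^2 .
\end{equation}
If $K(t)=0$, then $W$ is constant and this applies to $\pi$ itself. In general, take $t=c\eps$ and apply Lemma \ref{lem:sample}.

\emph{Lower bounds.} We reduce to independent pairs of bits.

\emph{Step 1: choosing the interactions.} Put $\Lambda=2^{\Delta+1}$. Call $E\in\cE$ \emph{dominant} if $a_F\le a_E/\Lambda$ for all $F\supsetneq E$. By repeatedly passing to a superset that violates this condition, we assign to each $E\in\cE$ a dominant $E^*\supseteq E$ with $a_E\le\Lambda^\Delta a_{E^*}$. At most $\Lambda$ sets have the same $E^*$.

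Call a family of sets \emph{separated} if they are disjoint and no edge of $G$ joins two of them. By greedy colouring, $\cE$ splits into at most $C$ separated families. Let $K_l$ be the function \eqref{eq:K} restricted to the dominant sets of the $l$th family. Given minimizers for all the $K_l(t)$, set $u_E=a_Eu_{E^*}/a_{E^*}$ for every $E\in\cE$. This shows that
\begin{equation}\label{eq:colour}
K(Ct)\le C\max_lK_l(t).
\end{equation}

\emph{Step 2: reduction to pairs.} Fix $l$, and condition on any values of the variables outside the dominant sets of the $l$th family. The blocks $y_E$ become independent, with laws $\pi_E$ whose entries are all at least $c$. The top-order corner coefficient of $\pi_E$ is
\begin{equation}\label{eq:top}
\sum_{F\subset E}(-1)^{|E\setminus F|}\log\pi_E(y_F,\mathbf1_{E\setminus F}).
\end{equation}
It equals $\theta_E(y_E)$ plus contributions from the strict supersets of $E$, which total at most $a_E/2$ in absolute value. So \eqref{eq:top} has absolute value at least $a_E/2$ for some $y_E$.

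Pick $j\in E$. Expression \eqref{eq:top} vanishes if $\pi_E$ is replaced by the product of its marginals on $\{j\}$ and $E\setminus\{j\}$. Since the logarithm is Lipschitz on $[c,1]$, the two laws differ by at least $ca_E$ at some cell $i_E$. In other words, the indicators of $\{y_j=i_j\}$ and $\{y_{E\setminus\{j\}}=i_{E\setminus\{j\}}\}$ have covariance of size at least $ca_E$.

Keep only these two indicators from each block, and multiply each by an independent fair bit. We obtain a positive law $\mu$ of independent pairs, with covariances $\sigma_E$ satisfying $|\sigma_E|\ge c_1a_E$ for a constant $c_1>0$. Each bit is conditionally equal to one with probability at most $1/2$, and depends on only one other bit. So $\mu$ is weakly dependent.

\emph{Step 3: comparison.} Let $\Sigma$ be the covariance matrix of $\mu$, let $M$ attain $\tau_\Sigma(t)$, and let $M_E$ be its off-diagonal entry for the pair $E$. Positivity of the $2\times2$ principal minors gives $\sum_E|M_E|\le\tr M$. Also $\sum_E(M_E-\sigma_E)^2\le t^2$. The choice $u_E=\min(a_E,|M_E|/c_1)$ has $a_E-u_E\le|M_E-\sigma_E|/c_1$. Therefore
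\begin{equation}\label{eq:Ktau}
K_l(t/c_1)\le\tau_\Sigma(t)/c_1,
\end{equation}
whatever values were used in the conditioning.

Given $\psi$, choose those values by Lemma \ref{lem:local}(b), and apply the same operations to $\psi$. By Lemma \ref{lem:local} the resulting law $\psi'$ has $\rk(\psi')\le\rk(\psi)$ and $\rho(\mu,\psi')\ge\rho(\pi,\psi)$. Apply Lemma \ref{lem:witness} for each $l$, and use \eqref{eq:colour} and \eqref{eq:Ktau}. Part (a) gives \eqref{eq:strong}, and part (b) gives the lower bound in \eqref{eq:sparse}. \qed

\subsection{Proof of Theorem \ref{thm:twoway}}

\emph{Lower bounds.} Draw $z_j\in\cI_j$ with weight $1$ on $y_j$ and weight $\eta$ on each other level. For every $z$, the law $\mu=\pi(\cdot\mid z)$ is a two-way model with the same $\Theta$ and width at most $b+\log(1/\eta)$. Under $\mu$, the conditional probability of $y_j\ne z_j$ given $y_{-j}$ is at most $de^{2b}\eta$. Changing $y_k$ multiplies each conditional probability of $y_j$ by a factor between $e^{-4a_{jk}}$ and $e^{4a_{jk}}$, where $a_{jk}=a_{\{j,k\}}$. Hence $c_{jk}\le C\eta a_{jk}$, with $C$ independent of $\eta$.

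Fix $\eta=\eta(b,d)$ so small that $\mu$ is weakly dependent for every $z$. Given $\psi$, choose $z$ by Lemma \ref{lem:local}(b). Lemmas \ref{lem:witness} and \ref{lem:compare} then give both lower bounds.

\emph{Upper bound.} Let $t\le\eps/10$. Let $M\succeq0$ have trace $L$, and suppose that $R=(\Theta-M)^\circ$ has $\|R\|_F\le t$. As in \cite{KLR}, we treat the large eigenvalues separately. Write $M=M_1+M_2$, where $M_1$ is the spectral part with eigenvalues above $1/16$. Its rank is $k\le16L$. Let $W=(W_1,W_2)$, where
\[
W_i=M_i^{1/2}X+g_i
\]
and the $g_i$ are independent standard Gaussian vectors on the ranges of the $M_i$. Observing $W_i$ adds $-X^\T M_iX/2$ and a linear term to the log density of $y$. Diagonal blocks contribute only to main effects.

Given $W$, the law of $y$ is therefore proportional to a product law times $\exp(X^\T RX/2)$. For $\Phi=X^\T AX/2$ with $A=A^\circ$ symmetric, we have $\tilde\Phi=\xi^\T A\xi/2$. By Lemmas \ref{lem:mf} and \ref{lem:HW}, $\pi(\cdot\mid W)$ is within distance $2t\le\eps/2$ of a product law. It remains to bound
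\begin{equation}\label{eq:Z}
Z=\Ex\Big[\frac{\ell(W_1\mid y)}{\ell(W_1)}\,\frac{\ell(W_2\mid y)}{\ell(W_2\mid W_1)}\Big]
\le\int\max_y\ell(w_1\mid y)\,dw_1\cdot\sup_{w_1}\Ex\Big[\frac{\ell(W_2\mid y)}{\ell(W_2\mid w_1)}\,\Big|\,w_1\Big].
\end{equation}
Since $|M_1^{1/2}X|^2\le pL$, we have $|w_1-M_1^{1/2}X|^2\ge|w_1|^2/(p+1)-L$. So the integral in \eqref{eq:Z} is at most $(p+1)^{k/2}e^{L/2}$.

For the second factor, let $\mu=\pi(\cdot\mid w_1)$. It is proportional to a product law times $\exp(X^\T AX/2)$, where $A=M_2^\circ+R$ satisfies
\[
\|A\|\le\tfrac1{16}+\tfrac1{10}\le\tfrac16,\qquad\|A\|_F^2\le L/8+2t^2 .
\]
Let $y'$ be an independent draw from $\mu$, with indicator vector $X'$. Jensen's inequality gives $1/\ell(w_2\mid w_1)\le\Ex[1/\ell(w_2\mid y')]$. After integrating over $g_2$, the conditional expectation in \eqref{eq:Z} is at most $\Ex\exp(|M_2^{1/2}(X-X')|^2)$. Take $q$ from Lemma \ref{lem:mf} and put $\xi=X-\Ex_qX$. By Cauchy--Schwarz and Lemma \ref{lem:HW}, the last expectation is at most
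\[
\big(\Ex_\mu e^{2\xi^\T M_2\xi}\big)^2\le\big(\Ex_qe^{2\xi^\T M_2\xi+\xi^\T A\xi/2}\big)^2\le\Ex_qe^{4\xi^\T M_2\xi}\;\Ex_qe^{\xi^\T A\xi}\le e^{10L+1}.
\]
Lemma \ref{lem:sample} now gives
\begin{equation}\label{eq:upper}
\rke(\pi)\le14\,\eps^{-2}e^{11L}(p+1)^{k/2}.
\end{equation}
Since $k\le16L$ and $e^{11}\le4^8$, this proves \eqref{eq:explicit} and the upper bound in \eqref{eq:twoway}.

\emph{Removing the logarithm.} Under the last hypothesis of the theorem, the absolute row sums of $\Theta$ are at most $1/100$. Take $t=\eps/64$, and let $M$ attain $L=\tau_\Theta(t)$. The set $J=\{j:\tr M_{jj}>1/64\}$ has at most $64L$ elements. Let $M'$ be $M$ with the block rows and columns in $J$ set to zero. Let $M''$ be the part of $\Theta$ in those rows and columns, with its absolute row sums added to the diagonal. Then $M'+M''$ is feasible for $\tau_\Theta(t)$, has trace at most $CL$, and satisfies
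\[
\|M'+M''\|\le\big(\tfrac1{64}+\tfrac1{100}+t\big)+\tfrac2{100}\le\tfrac1{16}.
\]
So \eqref{eq:upper} applies to this matrix with $k=0$. \qed

\subsection{Proof of Theorem \ref{thm:CI}}

The bounds $\CI(\pi)\ge cK(0)$ and $\CI(\pi)\ge c\tau_\Theta(0)$ follow from the reductions in the two preceding proofs. Take $t=0$, and use Lemma \ref{lem:witness}(c) and the statements about $\CI$ in Lemma \ref{lem:local}.

For a sparse model, the variable $W=(W_E)$ with $t=0$ makes the $y_j$ exactly independent. Jensen's inequality gives $I(y;W)\le\log Z\le CK(0)$.

Any $W$ that makes the $y_j$ independent has $H(y\mid W)=\sum_jH(y_j\mid W,y_{-j})$, so
\[
I(y;W)=\DTC(\pi)+\sum_jI(y_j;W\mid y_{-j}).
\]
This shows $\CI\ge\DTC$. For a two-way model, let $M$ attain $\tau_\Theta(0)$ and take $W=M^{1/2}X+g$, with $g$ standard Gaussian. The $y_j$ are independent given $W$. The information carried by a signal in standard Gaussian noise is at most half its total variance, and $\Cov(X_j\mid y_{-j})\preceq I$. Hence $I(y_j;W\mid y_{-j})\le\frac12\tr M_{jj}$. Summing over $j$ completes the proof. \qed

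\subsection{Proof of Theorem \ref{thm:formats}}

We first prove the following claim. Suppose that $\psi$ is a mixture of $N$ laws, each of the form $\psi_A\otimes\psi_{A^c}$ for a set $A\subset V$ with at least $n$ edges to its complement. The set may vary between components. Then
\begin{equation}\label{eq:cut}
\rho(\pi,\psi)^2\le Ne^{-cn}.
\end{equation}
Since $\rho(\pi,\sum_h\nu_h\psi_h)\le\sum_h\sqrt{\nu_h}\,\rho(\pi,\psi_h)$, it is enough to take $N=1$. Each cut edge lies in an inclusion-maximal member of $\cE$. So there is a separated family of at least $cn$ maximal sets $E$, each meeting both $A$ and $A^c$. Condition on the remaining variables, choosing their values by Lemma \ref{lem:local}(b). Then $\psi$ is still a product across $A$ and $A^c$, and $\pi$ becomes $\bigotimes_E\pi_E$.

Regard $\sqrt{\pi_E}$ as a matrix with rows indexed by $\cI_{E\cap A}$ and columns by $\cI_{E\setminus A}$. The affinity is the bilinear form of $\bigotimes_E\sqrt{\pi_E}$ evaluated at two unit vectors, so it is at most $\prod_E\|\sqrt{\pi_E}\|$. The entries of $\pi_E$ are at least $c$, and some coefficient \eqref{eq:top} has absolute value at least $a$. For each of the finitely many possible shapes, these conditions confine $\sqrt{\pi_E}$ to a compact set of matrices of Frobenius norm one, none of which has rank one. Hence $\|\sqrt{\pi_E}\|\le e^{-c}$, which proves \eqref{eq:cut}.

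(a) Let $n_1$ be the number of edges between groups, and $n_2$ the largest number inside one group. Deleting the endpoints of the former edges shows that $\iota(G)\le2n_1+n_2+1$. The law $\psi$ is a mixture of $r$ laws under which the groups are independent. Some union of groups cuts at least $n_1/2$ edges, so \eqref{eq:cut} gives $\rho^2\le re^{-cn_1}$. Next, some subset of a single group cuts at least $n_2/2$ edges. Conditioning also on the index of that group gives $\rho^2\le rm\,e^{-cn_2}$. Together these prove the inequality.

For the exact representation, let $S$ attain $\iota(G)$. Take as groups the components of $G-S$ and the singletons of $S$, and let each index record the values in its group. The indices are independent given $y_S$. So $r\le d^{|S|}$ and $m\le d^{\iota(G)-|S|}$ suffice.

(b) We may assume $\omega(G)>4$. Put $k=\lceil\omega(G)/4\rceil-1$. We use the following standard fact \cite{RS}: if for every $U\subset V$ one can delete at most $k$ vertices so that no component contains more than $2|U|/3$ elements of $U$, then $\omega(G)\le4k$. Since $4k<\omega(G)$, some $U$ has no such separator, and $|U|\ge2$. Every set $A$ containing between a third and two thirds of $U$ then cuts more than $k$ edges.

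We now use the decomposition of a network into balanced products, as in \cite{MMed}. Descend from the root. At a mixture node, choose a child according to the weights. At a product node, move to a child whose variables include at least as many elements of $U$ as those of the other child. Stop at the first node whose variable set $A$ has $|A\cap U|\le2|U|/3$. Then $|A\cap U|\ge|U|/3$. Generate $y\sim\psi$ by sampling from this node and, independently, from the product children left behind. Given the stopping node, $y_A$ is independent of $y_{A^c}$. There are at most $N$ stopping nodes, so \eqref{eq:cut} applies with $n=k$. \qed

\end{document}
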